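\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}

\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{Ulrich bundles on ruled surfaces via acyclic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Aprodu, Costa and Mir\'o-Roig on Ulrich bundles of ranks one and two on geometrically ruled surfaces of positive invariant. In rank two, we deform a direct sum of twisted ideal sheaves inside a single extension space. This produces a special Ulrich bundle for every polarization, without the numerical restrictions of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface with a very ample divisor $H$. Call a coherent sheaf \emph{acyclic} if all its cohomology groups vanish, including $H^0$. A vector bundle $E$ on $X$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ are acyclic. An Ulrich bundle is \emph{special} if it has rank two and determinant $\cO_X(K_X+3H)$. Ulrich line bundles and special Ulrich bundles give, respectively, determinantal and pfaffian expressions for the Chow form of $X$, \cite{ES03}.

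Suppose that $X$ is geometrically ruled over a curve of genus $g$, with invariant $e>0$, and that $H\equiv\alpha C_0+\beta F$. Aprodu, Costa and Mir\'o-Roig proved that $X$ has an Ulrich line bundle exactly when $\alpha=1$, \cite[Theorem 2.1]{ACM}. They also obtained special Ulrich bundles from the Serre construction for $\alpha=2$, and for $\alpha\ge3$ provided that
\[
2\beta>\max\{(\alpha-3)(g-1)+e\alpha,\ g-1+e\alpha\},
\]
see \cite[Proposition 3.3, Theorem 3.4]{ACM}. Their proof for $\alpha\ge 3$ combines the Cayley--Bacharach property, two applications of Kodaira vanishing, a computation of $c_2$ and a numerical criterion for the Ulrich property. Surfaces with $e\le0$ were then studied in \cite{Cas} and \cite{ACCMT}, again with restrictions in rank two. Casnati asked in \cite{Cas} whether every polarized geometrically ruled surface has an Ulrich bundle of rank at most two.

Our argument rests on the fact that one can always write $K_X+H=A+B$ so that $\cI_Y(A)$ and $\cI_Z(B)$ are acyclic for suitable finite sets $Y$ and $Z$. Their direct sum, twisted by $H$, would be a special Ulrich bundle if it were locally free. When $A$ and $B$ have nearly the same degree on the fibres, it becomes locally free after a perturbation, because two general binary forms have no common zero. This existence proof uses none of the four ingredients listed above and treats all values of $\alpha$ together. It also needs no inequality, so it answers Casnati's question for $e>0$; to our knowledge this is new. The unbalanced choice $A\cdot F=0$ recovers the particular extensions of \cite{ACM}. Only for that description do we keep their Cayley--Bacharach count.

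Several ideas come from earlier work. The filtration in Lemma \ref{lem:line} is the usual filtration of a symmetric power, used to bound $h^0$ in \cite{Cas} and \cite{ACCMT}. On Hirzebruch surfaces, Hochenegger reads off the Ulrich line bundles from the list of acyclic ones, \cite[\S4]{Hoc}, as we do in any genus. The use of self-duality in rank two is standard, see \cite{Bea}, and line bundles of nearly equal fibre degrees enter the Serre construction of \cite[\S3]{Cas} when $(\alpha-1)e=0$. The strategy of modifying a sum of line bundles at general points and then deforming is taken from Coskun and Huizenga, \cite{CoH}, who rely on Walter's theory of prioritary sheaves. Here the elementary Lemma \ref{lem:smooth} takes the place of that theory.

\medskip

The note is organized as follows. Section \ref{sec:rank1} contains the one cohomology computation that we need and the classification of Ulrich line bundles, Theorem \ref{thm:rank1}. Section \ref{sec:rank2} deals with special Ulrich bundles, Theorem \ref{thm:rank2}, and ends with remarks on the numerical hypothesis and on stability.

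\medskip

\noindent
{\bf Notation.} Throughout, $C$ is a smooth curve of genus $g$ and $\pi:X\to C$ is a $\PP^1$-bundle with fibre $F$ and with a section $C_0$ such that $C_0^2=-e<0$. Thus $\mathrm{Pic}(X)=\mathbb Z C_0\oplus\pi^*\mathrm{Pic}(C)$ and $K_X\equiv-2C_0+(2g-2-e)F$, \cite[V.2]{Har}. The very ample divisor $H\equiv\alpha C_0+\beta F$ has $\alpha\ge1$ and $H\cdot C_0=\beta-\alpha e>0$, and
\begin{equation}
\label{eq:adjoint}
(K_X+H)\cdot F=\alpha-2,\qquad (K_X+H)\cdot C_0=2g-2+e+H\cdot C_0>2g-2.
\end{equation}
The line bundles in a numerical class form a coset of $\pi^*\mathrm{Pic}^0(C)$. A divisor is called \emph{general} if its line bundle is general in this coset.

\section{Ulrich line bundles}
\label{sec:rank1}

For a vector bundle $G$ on $X$, the Serre dual of $G(-H)$ is $G^*(K_X+H)$. Therefore
\begin{equation}
\label{eq:dual}
G(H)\text{ is Ulrich}\quad\Longleftrightarrow\quad G\text{ and }G^*(K_X+H)\text{ are acyclic}.
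\end{equation}
So we begin by looking for acyclic sheaves of rank one. Recall that the acyclic line bundles on $C$ are those of degree $g-1$ outside the theta divisor, and that a general line bundle of degree at least $g-1$ on $C$ has no $H^1$.

\begin{lem}
\label{lem:line}
Let $D\equiv aC_0+bF$ be a divisor with $a\ge-1$.
\begin{enumerate}
\item[(i)] If $a=-1$, then $\cO_X(D)$ is acyclic.
\item[(ii)] If $a\ge0$, then $\cO_X(D)$ is acyclic if and only if it is the pullback of an acyclic line bundle on $C$.
\item[(iii)] If $D$ is general and $D\cdot C_0\ge g-1$, then
\[
h^0(\cO_X(D))=(a+1)\Big(b+1-g-\frac{ae}2\Big),
\]
and $\cI_Z(D)$ is acyclic for a general set $Z$ of that many points.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\cO_{\PP^1}(-1)$ is acyclic, so that all direct images under $\pi$ vanish. For the rest, put $D_i=D-(a-i)C_0$. The filtration
\[
\cO_X(D_{-1})\subset\cO_X(D_0)\subset\dots\subset\cO_X(D_a)=\cO_X(D)
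\]
starts with an acyclic sheaf, and its successive quotients are line bundles on $C_0\cong C$ of degrees $b,\,b-e,\dots,\,b-ae=D\cdot C_0$. Adding their Euler characteristics gives
\[
\chi(\cO_X(D))=(a+1)\Big(b+1-g-\frac{ae}2\Big).
\]

(ii) We have $\cO_X(D_0)=\pi^*\theta$ with $\deg\theta=b$, and $\pi^*\theta$ has the same cohomology as $\theta$. If $\cO_X(D)$ is acyclic, then $\theta$ has no sections, so $b\le g-1$, and $\chi(\cO_X(D))=0$ forces $a=0$. The converse is clear.

(iii) Each quotient is a general line bundle of degree at least $g-1$, so $\cO_X(D)$ has no higher cohomology and $h^0=\chi$. A general point imposes one condition on any nonzero space of sections. Hence the evaluation $H^0(\cO_X(D))\to H^0(\cO_Z(D))$ is bijective, and $\cI_Z(D)$ is acyclic.
\end{proof}

The classification follows at once.

\begin{thm}
\label{thm:rank1}
The surface $X$ has an Ulrich line bundle with respect to $H$ if and only if $\alpha=1$. For $\alpha=1$ the Ulrich line bundles are exactly
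\[
\cO_X(H)\otimes\pi^*\theta\qquad\text{and}\qquad\cO_X(K_X+2H)\otimes\pi^*\theta^{-1},
\]
where $\theta\in\mathrm{Pic}^{g-1}(C)$ lies outside the theta divisor. Their numerical classes are $C_0+(\beta+g-1)F$ and $(2\beta+g-1-e)F$.
\end{thm}

\begin{proof}
By \eqref{eq:dual}, the Ulrich line bundles are the bundles $\cO_X(A+H)$ and $\cO_X(B+H)$ with $A+B=K_X+H$ and $\cO_X(A)$, $\cO_X(B)$ acyclic. Since $(A+B)\cdot F\ge-1$, we may assume $A\cdot F\ge0$. By Lemma \ref{lem:line}(ii), the condition on $A$ then says that $\cO_X(A)=\pi^*\theta$ with $\theta$ acyclic. In particular $A\cdot C_0=g-1$ and $B\cdot F=\alpha-2$. If $\alpha\ge2$, the same argument gives $B\cdot C_0=g-1$, contradicting \eqref{eq:adjoint}. If $\alpha=1$, the condition on $B$ holds automatically by Lemma \ref{lem:line}(i).
\end{proof}

\section{Rank-two Ulrich bundles}
\label{sec:rank2}

A rank-two bundle $G$ with determinant $\cO_X(K_X+H)$ is isomorphic to $G^*(K_X+H)$. By \eqref{eq:dual}, $G(H)$ is then a special Ulrich bundle as soon as $G$ is acyclic. The next lemma builds such a $G$ from the sheaves of Lemma \ref{lem:line}(iii).

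\begin{lem}
\label{lem:smooth}
Let $A$, $B$ be divisors such that $\delta:=(A-B)\cdot F\in\{-1,0,1\}$, and let $Y$, $Z$ be disjoint finite sets whose union meets each fibre at most once. If $\cI_Y(A)$ and $\cI_Z(B)$ are acyclic, then there is an acyclic rank-two vector bundle with determinant $\cO_X(A+B)$.
\end{lem}

\begin{proof}
Let $\Phi_Y$ and $\Phi_Z$ be the unions of the fibres through $Y$ and through $Z$. Put
\[
W=\cO_X(A-\Phi_Y)\oplus\cO_X(B-\Phi_Z),\qquad N=\cO_{\Phi_Y}(A-Y)\oplus\cO_{\Phi_Z}(B-Z),
\]
so that $N$ is a line bundle on the smooth curve $\Phi=\Phi_Y+\Phi_Z$. The extensions
\[
0\to W\to G\to N\to0
\]
form a flat family of sheaves of rank two and determinant $\det(W)\otimes\cO_X(\Phi)=\cO_X(A+B)$. As $\mathcal Hom(N,W)=0$, the base of this family is the vector space
\[
\mathrm{Ext}^1(N,W)=H^0(\mathcal Ext^1(N,W))=H^0\big(\Phi,\,W(\Phi)|_\Phi\otimes N^{-1}\big).
\]
One member of the family is $\cI_Y(A)\oplus\cI_Z(B)$, so the general $G$ is acyclic by semicontinuity.

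It remains to see that the general $G$ is locally free along $\Phi$. On each component of $\Phi$, the bundle $W(\Phi)|_\Phi\otimes N^{-1}$ is $\cO_{\PP^1}(1)\oplus\cO_{\PP^1}(1\pm\delta)$. Since $1\pm\delta\ge0$, a general section vanishes nowhere. Locally, if $t$ is an equation of $\Phi$ and the functions $u,v$ lift the two components of this section, then $G$ is the cokernel of $(t,u,v):\cO_X\to\cO_X^3$. This map vanishes nowhere, so $G$ is locally free.
\end{proof}

We can now prove the main result. With $\theta=\cO_C((g-1)p)\otimes\mathcal L_1$, the sequence in part (b) is the one of \cite[Proposition 3.3, Theorem 3.4]{ACM}.

\begin{thm}
\label{thm:rank2}
Let $X$ be a geometrically ruled surface with $e>0$ over a curve $C$ of genus $g$, and let $H\equiv\alpha C_0+\beta F$ be very ample.
\begin{enumerate}
\item[(a)] There is a special Ulrich bundle on $X$ with respect to $H$.
\item[(b)] Suppose that $\alpha\in\{2,3\}$, or that $\alpha\ge4$ and
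\begin{equation}
\label{eq:cond}
2\beta>(\alpha-3)(g-1)+e\alpha.
\end{equation}
Then, for general $\theta\in\mathrm{Pic}^{g-1}(C)$ and a general set $Z$ of $\ell=(\alpha-1)(\beta-\frac{e\alpha}2)$ points, there is a special Ulrich bundle $E$ fitting in an exact sequence
\[
0\to\cO_X(H)\otimes\pi^*\theta\to E\to\cI_Z(K_X+2H)\otimes\pi^*\theta^{-1}\to0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
{\em Step 1.} Given $0\le a\le\alpha-1$, choose a general divisor $A\equiv aC_0+(ae+g-1)F$ and put $B=K_X+H-A$, which is general too. Then $A\cdot C_0=g-1$, so \eqref{eq:adjoint} gives $B\cdot C_0>g-1$ and $B\cdot F=\alpha-2-a\ge-1$. By Lemma \ref{lem:line}(iii), $\cI_Y(A)$ and $\cI_Z(B)$ are acyclic for general sets $Y$ and $Z$ of $h^0(\cO_X(A))$ and $h^0(\cO_X(B))$ points.

\medskip

\noindent
{\em Step 2.} For (a), take $a=\lfloor(\alpha-1)/2\rfloor$. Then $(A-B)\cdot F\in\{0,1\}$, and the points of $Y$ and $Z$, being general, lie on distinct fibres. Lemma \ref{lem:smooth} gives an acyclic rank-two bundle $G$ with determinant $\cO_X(K_X+H)$, and $G(H)$ is a special Ulrich bundle.

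\medskip

\noindent
{\em Step 3.} For (b), take $a=0$ and write $\cO_X(A)=\pi^*\theta$. Now $B\equiv(\alpha-2)C_0+(\beta+g-1-e)F$, and the formula of Lemma \ref{lem:line}(iii) shows that $Y$ is empty and $Z$ has $\ell>0$ points. Hence every extension
\[
0\to\cO_X(A)\to G\to\cI_Z(B)\to0
\]
is acyclic, and we may take $E=G(H)$ whenever $G$ is locally free. Put
\[
D=K_X+B-A=2K_X+H-2A\equiv(\alpha-4)C_0+(\beta+2g-2-2e)F.
\]
By the Serre construction \cite[Theorem 5.1.1]{HL}, a locally free extension exists if and only if every section of $\cO_X(D)$ vanishing at $\ell-1$ points of $Z$ vanishes on $Z$. Since $Z$ is general, it suffices that $h^0(\cO_X(D))<\ell$. For $\alpha\le3$ there are no nonzero sections, as $D\cdot F<0$. For $\alpha\ge4$, note that $D$ is general, because doubling is surjective on $\mathrm{Pic}^0(C)$, and that $D\cdot C_0=H\cdot C_0+2e+2g-2\ge g-1$. Lemma \ref{lem:line}(iii) and \eqref{eq:cond} give
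\[
h^0(\cO_X(D))=(\alpha-3)\Big(\beta+g-1-\frac{e\alpha}2\Big)=\ell-\big(2\beta-e\alpha-(\alpha-3)(g-1)\big)<\ell.\qedhere
\]
\end{proof}

\begin{rmk}
The second inequality of \cite{ACM}, $2\beta>g-1+e\alpha$, was not used. On the other hand, \eqref{eq:cond} cannot be dropped from (b). If $\alpha\ge 4$ and it fails, then $h^0(\cO_X(D))\ge\ell$, a general $Z$ imposes independent conditions on $|D|$, and no extension as in (b) is locally free.
\end{rmk}

\begin{rmk}
Some polarizations do violate \eqref{eq:cond}, so (a) covers cases that (b) cannot reach. Indeed, let $H$ be a divisor with $H\cdot F\ge1$ and $H\cdot C_0\ge2g+1$. The filtration in Lemma \ref{lem:line} gives $H^1(\cO_X(H-F_1-F_2))=0$ for any two fibres $F_1$, $F_2$, distinct or not. Every subscheme of length two lies on some $F_1+F_2$, where $H$ is very ample, so $H$ is very ample on $X$. For $g=3$ and $e=1$ this applies to $H\equiv\alpha C_0+(\alpha+7)F$, which violates \eqref{eq:cond} for all $\alpha\ge20$.
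\end{rmk}

\begin{rmk}
For $\alpha=1$, Step 2 returns the direct sum of the two line bundles in Theorem \ref{thm:rank1}. For $\alpha\ge2$, all the bundles in Theorem \ref{thm:rank2} are stable, for the reason given in \cite{ACM}: a rank-two Ulrich bundle which is not stable contains an Ulrich line bundle, \cite[Theorem 2.9]{CH12}, and Theorem \ref{thm:rank1} rules this out.
\end{rmk}

\end{document}
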